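\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Sharp concentration inequalities for U-statistics\\ of ergodic Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the four-regime inequality of Gin\'e, Lata{\l}a and Zinn to canonical U-statistics of order two of any uniformly ergodic Markov chain. The kernels may depend on the indices, the initial law is arbitrary, and no logarithmic factor appears. The dependence enters only through the mixing time and through one extra variance term, carried by pairs of nearby indices. Every term is optimal, including its power of the mixing time. This strengthens the inequalities of Duchemin, De Castro and Lacour and removes their conditions on the transition kernel and on the initial law.

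We also prove a counterpart of Adamczak's inequality for every order. Finally, we show that the inequality of Arcones and Gin\'e holds, for every order, for geometrically ergodic chains, a class in which the four-regime inequality can fail.
\end{abstract}

\section{Introduction}

Many statistics used in testing, in ranking and in the study of random graphs are sums over pairs, or over $m$-tuples, of observations. Their non-asymptotic analysis rests on tail bounds for the U-statistic
\[
U=\sum_{1\le i_1<\dots<i_m\le n}h_{i_1,\dots,i_m}(X_{i_1},\dots,X_{i_m}).
\]
By Hoeffding's decomposition, the essential case is that of canonical kernels, which have mean zero in each variable.

For independent observations and kernels bounded by $A$, Arcones and Gin\'e~\cite{AG} showed that $|U|$ is at most of order $A(nu)^{m/2}$ with probability $1-e^{-u}$. For $m=2$, Gin\'e, Lata{\l}a and Zinn~\cite{GLZ} found the analogue of Bernstein's inequality: for $u\ge1$, with probability at least $1-e^{-u}$,
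\begin{equation}\label{eq:GLZ}
|U|\le K\big(C\sqrt u+Du+Bu^{3/2}+Au^2\big).
\end{equation}
Here $C$ is a Hilbert--Schmidt norm, $D$ an operator norm and $B$ a mixed norm of the kernels. Houdr\'e and Reynaud-Bouret~\cite{HRB} obtained explicit constants, and Adamczak~\cite{Ad} treated all orders.

Less is known for dependent data. Exponential bounds for canonical U-statistics of mixing sequences~\cite{BV,SHW} concern a single kernel with a summable orthogonal or Fourier expansion. For general bounded kernels, the bounds of~\cite{FMPV,Gir} decay polynomially. The closest result, and to our knowledge the best one for general index-dependent kernels, is due to Duchemin, De Castro and Lacour~\cite{DDL}. It concerns order two and uniformly ergodic chains whose transition probabilities are all dominated by one finite measure. Compared with~\eqref{eq:GLZ}, it loses powers of $\log n$ and has larger coefficients in three of the four regimes. Its Bernstein form also requires stationarity.

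We remove these losses and restrictions. For every uniformly ergodic chain with mixing time $t$, and every initial law, we prove that with probability at least $1-e^{-u}$,
\[
|U-\E U|\le K\big(t(C+\Delta)\sqrt u+tDu+t^{3/2}Bu^{3/2}+t^2Au^2\big),
\]
where $K$ is an absolute constant. The new quantity $\Delta$ is at most $C$ for i.i.d.\ data, so that~\eqref{eq:GLZ} is recovered. None of the five terms can be dropped or given a smaller power of $t$ or $u$. Two further theorems deal with arbitrary orders and with geometrically ergodic chains.

\subsection{Outline}

Section~\ref{sec:ass} contains the assumptions. Section~\ref{sec:main} defines the relevant norms, states Theorems~\ref{thm:two}, \ref{thm:all} and~\ref{thm:geo}, and discusses their optimality and their relation to earlier work. The theorems are proved in Section~\ref{sec:proofs}. The Appendix contains a minorization lemma and the lower bounds.

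\section{Assumptions and notations}\label{sec:ass}

Throughout, $(X_i)_{i\ge1}$ is a Markov chain on a Polish space $E$, with transition kernel $P$ and invariant law $\pi$. The law $\chi$ of $X_1$ is arbitrary. We write $\|\cdot\|_p$ for $L^p$ norms and $\|\cdot\|_\infty$ for the supremum over all points. The letters $c,K$ denote positive absolute constants and $K_m$ a constant depending only on $m$. Their values may change from line to line.

\subsection{Uniform ergodicity}

Let $d(k)=\sup_x\sup_{F}|P^k(x,F)-\pi(F)|$, where $F$ ranges over the Borel sets.

\begin{assumption}\label{a:unif}
The mixing time $t=\min\{k\ge1: d(k)\le1/4\}$ is finite.
\end{assumption}

This is uniform ergodicity, and it is equivalent to Assumption~1 of~\cite{DDL}; see~\cite[Theorem 16.0.2]{MT}. It implies $d(kt)\le2^{-k}$. We use it through the following lemma, proved in Appendix~\ref{app:minor}.

\begin{lemma}\label{lem:minor}
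Under Assumption~\ref{a:unif}, there is a probability measure $\mu$ such that $P^{6t}(x,\cdot)\ge\frac34\mu$ for all $x$.
\end{lemma}

\subsection{Geometric ergodicity}

Theorem~\ref{thm:geo} needs only a weaker condition.

\begin{assumption}\label{a:geo}
There are a measurable $V:E\to[1,\infty)$ with $\pi(V)<\infty$, and constants $L\ge1$, $\rho\in(0,1)$, such that
\[
\int V(y)\,|P^k(x,\cdot)-\pi|(dy)\le L\rho^kV(x)\qquad\text{for all }x\in E,\ k\ge0 .
\]
We set $t_V=L/(1-\rho)$.
\end{assumption}

This follows from the usual drift condition for an irreducible aperiodic chain~\cite[Theorem 16.0.1]{MT}. Under Assumption~\ref{a:unif} it holds with $V=1$, $L=4$ and $\rho=2^{-1/t}$, so that $t_V\le8t$.

\subsection{$\pi$-canonical and bounded kernels}

\begin{assumption}\label{a:can}
Each $h_{i_1,\dots,i_m}:E^m\to\mathbb R$ is bounded and measurable. Its integral against $\pi$ in any one variable is zero, for all values of the other variables.
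\end{assumption}

No symmetry or smoothness is required. In~\cite{DDL} these integrals may equal a common constant. Subtracting that constant does not change $U-\E U$.

\section{Main results}\label{sec:main}

\subsection{Preliminary comments}

Let $\lambda$ be the product of the counting measure on $[n]=\{1,\dots,n\}$ with $\pi$. We regard the kernels as one function $h$ on $([n]\times E)^m$, equal to zero unless $i_1<\dots<i_m$. For $I\subset[m]$ and a partition $\cJ$ of $I$ into $|\cJ|$ nonempty sets, put
\[
\|h\|_\cJ=\sup_{z_{I^c}}\ \sup\Big\{\int h(z)\prod_{J\in\cJ}f_J(z_J)\,\lambda^I(dz_I)\ :\ \|f_J\|_{L^2(\lambda^J)}\le1\Big\}.
\]
For $I=\emptyset$ this means $A:=\|h\|_\infty$. These are the norms of~\cite{Ad}. For $m=2$ the remaining ones give
\begin{align*}
B^2&=\max\Big\{\sup_{i,x}\sum_{j>i}\int h_{ij}(x,y)^2\pi(dy),\ \sup_{j,y}\sum_{i<j}\int h_{ij}(x,y)^2\pi(dx)\Big\},\\
C^2&=\sum_{i<j}\iint h_{ij}^2\,d\pi\,d\pi,\qquad\qquad D=\|h\|_{L^2(\lambda)\to L^2(\lambda)} .
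\end{align*}
We need one more quantity:
\[
\Delta^2=\sum_{i<j}2^{-(j-i)/(18t)}\,\pi(v_{ij}),\qquad v_{ij}(x)=\sup_{x'\in E}\int h_{ij}(x,y)^2P(x',dy).
\]
The functions $v_{ij}$ are universally measurable because $E$ is Polish.

\begin{itemize}
\item \underline{Why $\Delta$ is there.} The law of $(X_i,X_j)$ may have a part that is singular with respect to $\pi\otimes\pi$. The norms $B$, $C$, $D$ do not see that part.
\item \underline{Coarse bounds.} One always has $D\le C\le\sqrt nB\le nA$ and $\Delta\le KA\sqrt{nt}$. For kernels of comparable size, $C$ is of order $n$ while $\Delta$ is at most of order $\sqrt n$.
\item \underline{Dominated transitions.} If $P(x,\cdot)\le\delta\pi$ for all $x$, then $\Delta\le\sqrt\delta\,C$.
\end{itemize}

\subsection{Exponential inequalities}

\begin{theorem}\label{thm:two}
Let $m=2$ and suppose that Assumptions~\ref{a:unif} and~\ref{a:can} hold. For every initial law and every $p\ge2$,
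\begin{equation}\label{eq:two}
\|U-\E U\|_p\le K\Big(t(C+\Delta)\sqrt p+tDp+t^{3/2}Bp^{3/2}+t^2Ap^2\Big).
\end{equation}
Consequently, for every $u\ge1$, with probability at least $1-e^{-u}$,
\[
|U-\E U|\le K\Big(t(C+\Delta)\sqrt u+tDu+t^{3/2}Bu^{3/2}+t^2Au^2\Big).
\]
\end{theorem}

The next result holds for every order and concerns the uncentered statistic.

\begin{theorem}\label{thm:all}
Let $m\ge1$ and suppose that Assumptions~\ref{a:unif} and~\ref{a:can} hold. For $p\ge2$ set
\[
\Omega_{2k}=(nt+t^2p^2)^k,\qquad \Omega_{2k+1}=tp\,(nt+t^2p^2)^k .
\]
Then, for every initial law,
\[
\|U\|_p\le K_m\sum_{I\subset[m]}\ \sum_{\cJ\text{ partition of }I}t^{|I|/2}\,p^{|\cJ|/2}\,\Omega_{m-|I|}\,\|h\|_\cJ .
\]
In particular, $|U|$ exceeds $e$ times the right-hand side with probability at most $e^{-p}$.
\end{theorem}

If only the supremum norm of the kernels is used, uniform ergodicity can be dispensed with.

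\begin{theorem}\label{thm:geo}
Let $m\ge1$ and suppose that Assumptions~\ref{a:geo} and~\ref{a:can} hold. For every $u\ge1$,
\[
\Prob\Big(|U|>eA\,\big(180\,m\,\pi(V)\,t_V\,n\,u\big)^{m/2}\Big)\le\chi(V)\,e^{-u}.
\]
\end{theorem}

\subsection{Discussion}

\subsubsection{The independent setting}

For i.i.d.\ observations, $t=1$, $\Delta\le C$ and $\E U=0$. Theorem~\ref{thm:two} is then~\eqref{eq:GLZ}, and Theorem~\ref{thm:geo} is the bound of Arcones and Gin\'e, up to the values of the constants.

Theorem~\ref{thm:all} would be Adamczak's inequality for bounded kernels if $nt$ were deleted from $\Omega_r$. That term is superfluous for independent data, so Theorem~\ref{thm:all} is not exact in that case. It cannot be deleted for Markov chains: Appendix~\ref{app:opt} gives a kernel of order two with $A=1$, $B=C=D=0$ and $\E U\asymp nt$.

\subsubsection{Optimality}

\begin{proposition}\label{prop:opt}
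\emph{a)} For $s\ge2$, consider the stationary chain on $[0,1]$ with $P(x,\cdot)=(1-1/s)\delta_x+\pi/s$, where $\pi$ is Lebesgue measure. Its mixing time satisfies $s\le t\le2s$. Fix $p\ge2$, and let $\mathsf T$ be any one of the five terms
\[
tC\sqrt p,\qquad t\Delta\sqrt p,\qquad tDp,\qquad t^{3/2}Bp^{3/2},\qquad t^2Ap^2 .
\]
There exist $n$ and kernels satisfying Assumption~\ref{a:can} such that $\|U-\E U\|_p\ge c\mathsf T>0$, while the other four terms add up to at most $K\mathsf T/\sqrt p$.

\emph{b)} There is a stationary chain satisfying Assumption~\ref{a:geo} for which~\eqref{eq:two} is false, whatever finite value is given to $t$.
\end{proposition}

By a), no term of~\eqref{eq:two} can be removed or given a smaller exponent of $t$ or $p$. The same holds for the tail bound, since integrating it gives back the moment bound. The chain in b) is not reversible. We do not know whether a version of Theorem~\ref{thm:two} holds for all reversible geometrically ergodic chains.

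\subsection{Connections with the literature}

\subsubsection{The inequalities of Duchemin, De Castro and Lacour}

In addition to Assumptions~\ref{a:unif} and~\ref{a:can}, \cite{DDL} assumes that $P(x,\cdot)\le\delta\nu$ for all $x$ and some probability measure $\nu$. This excludes any Metropolis chain that can reject a move from uncountably many states. For a stationary chain, \cite[Theorem 2]{DDL} gives, with probability at least $1-\beta e^{-u}\log n$,
\[
U-\E U\le\kappa\log n\,\Big([C_n+A\sqrt n\log n]\sqrt u+[A+\sqrt nB_n]u+A\sqrt n\,u^{3/2}+A[u^2+\log n]\Big).
\]
The constants $\beta,\kappa$ depend on the chain, and $C_n^2=\sum_{i<j}(\pi\otimes\nu)(h_{ij}^2)$. The quantity $B_n$ is at least the analogue of $B$ with $\nu(dy)$ in place of $\pi(dy)$. Without stationarity, \cite[Theorem 1]{DDL} has an additional term $\kappa An\log n$, and it restricts either the kernels or the initial law.

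Under the domination assumption, $\pi\le\delta\nu$ and $v_{ij}(x)\le\delta\,\nu(h_{ij}(x,\cdot)^2)$. Hence
\[
\max(C,D,\Delta)\le\sqrt\delta\,\min(C_n,\sqrt nB_n),\qquad B\le\min(\sqrt\delta B_n,\sqrt nA).
\]
Theorem~\ref{thm:two} therefore implies both theorems of~\cite{DDL} for $u\ge1$, with all logarithms and all additive remainders deleted. It also gives the bound $\kappa(C_n\sqrt u+Du+B_nu^{3/2}+Au^2)$, which has exactly the form~\eqref{eq:GLZ}.

\subsubsection{Time dependent kernels and convergence rate}

Take $h_{ij}=g/(j-i)$ with $g$ canonical and $|g|\le1$, an example from~\cite{DDL}. Then $A\le1$, $B\le2$, $\max(C,\Delta)\le2\sqrt n$ and $D\le1+\log n$. With $u=\log n$ and $t$ fixed, Theorem~\ref{thm:two} gives $|U-\E U|=O(\sqrt{n\log n})$. The bound obtained in~\cite{DDL} is of order $\sqrt n\log^{5/2}n$.

\subsubsection{Origin of the methods}

Telescoping conditional expectations in the last variable is the starting point of~\cite{DDL}; a related martingale decomposition appears in~\cite{AC}. For linear statistics of uniformly ergodic chains, \cite{DMNSS} combines such a decomposition with the martingale Rosenthal inequality. Writing a Hilbert norm as a Gaussian moment, so as to apply Lata{\l}a's theorem, is an idea used by Adamczak and Wolff~\cite{AW}. Inequality~\eqref{eq:interp} below is a simple form of a device from~\cite{GLZ}. The expansion behind Theorem~\ref{thm:geo} is that of centered moments~\cite{SS}, applied to additive functionals in~\cite{DMNS}.

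The new ingredient is Proposition~\ref{prop:key}, a Rosenthal inequality for functions that depend on the past of the chain. Its main terms are computed under $\pi$, and this is what replaces the domination assumption.

\section{Proofs}\label{sec:proofs}

The tail bounds in Theorems~\ref{thm:two} and~\ref{thm:all} follow from the moment bounds by Markov's inequality. By monotonicity of $L^p$ norms we may assume $p\ge4$.

\subsection{Proofs of Theorems~\ref{thm:two} and~\ref{thm:all}}

We first state two propositions in a \emph{reduced setting}. There, $(X_k)_{k\in\mathbb Z}$ is stationary and
\begin{equation}\label{eq:split}
P(x,\cdot)=\tfrac34\mu+Q(x,\cdot),
\end{equation}
where $Q$ is a nonnegative kernel of mass $1/4$. The time horizon is called $N$, and $\xi_k=(k,X_k)$. A \emph{kernel of order $m$} now means a bounded, measurable, $\pi$-canonical function $H$ on $([N]\times E)^m$ that vanishes unless $k_1\le\dots\le k_m$. Thus ties are allowed. We put
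\[
U(H)=\sum_{k_1,\dots,k_m}H(\xi_{k_1},\dots,\xi_{k_m}).
\]

\begin{proposition}\label{prop:two}
In the reduced setting, let $H=(H_{kl})$ have order two, and let $A,B,C,D,v_{kl}$ be computed from $H$, the sums in $B$ and $C$ including $k=l$. Set
\[
\Delta_0^2=\sum_k\int H_{kk}(x,x)^2\pi(dx)+\sum_{k<l}2^{k-l}\pi(v_{kl}).
\]
Then $\|U(H)-\E U(H)\|_p\le K\big((C+\Delta_0)\sqrt p+Dp+Bp^{3/2}+Ap^2\big)$. Moreover, $\sum_{l}|\E H(\xi_k,\xi_l)|\le2A$ for every $k$.
\end{proposition}

Let $\omega_{2k}=(N+p^2)^k$ and $\omega_{2k+1}=p(N+p^2)^k$. Note that $\omega_r\ge p^r$ and $\omega_r\omega_{r'}\le\omega_{r+r'}$.

\begin{proposition}\label{prop:all}
In the reduced setting, every kernel of order $m$ satisfies
\[
\|U(H)\|_p\le K_m\cM(H),\qquad\cM(H):=\sum_{I\subset[m]}\sum_{\cJ}p^{|\cJ|/2}\omega_{m-|I|}\|H\|_\cJ .
\]
\end{proposition}

\subsubsection{Removing stationarity}

We show that the two moment bounds remain true when~\eqref{eq:split} holds and $X_1$ has any law.

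Generate each step from $\mu$ with probability $3/4$, and from $4Q$ otherwise. Let $T\ge2$ be the first $k$ for which $X_k$ is drawn from $\mu$. Since $T-1$ is geometric, $\|T^r\|_p\le K_mp^r$ for $r\le m$. Condition on $T=s$ and on $X_1,\dots,X_{s-1}$. As $\mu\le\frac43\pi$, the conditional law of $(X_k)_{k\ge s}$ is at most $4/3$ times its stationary law.

Let $H_z^s$ be obtained from $H$ by fixing the first $r$ variables at $z$ and restricting the others to times $\ge s$. Then
\[
U(H)=\sum_{r=0}^m\ \sum_{z\in\{\xi_1,\dots,\xi_{s-1}\}^r}U(H^s_z).
\]
Restriction to a product set does not increase any norm $\|\cdot\|_\cJ$, so $\cM(H_z^s)\le p^{-r}\cM(H)$. The conditional $L^p$ norm of $U(H)$ is therefore at most $K_m\sum_r(s/p)^r\cM(H)$. Integrating over $T$ extends Proposition~\ref{prop:all}.

For $m=2$, let $\gamma$ be the stationary mean of $U(H)$. The term $r=0$, centered at its own stationary mean, is controlled by Proposition~\ref{prop:two}. That mean is within $2sA$ of $\gamma$. The terms with $r=1$ contribute at most $Ks(B\sqrt p+Ap)$, by Proposition~\ref{prop:all} for order one. Those with $r=2$ contribute at most $s^2A$. Integrating over $T$, we find that $\|U(H)-\gamma\|_p$ satisfies the bound of Proposition~\ref{prop:two}. Finally, $\|U(H)-\E U(H)\|_p\le2\|U(H)-\gamma\|_p$.

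\subsubsection{Reduction to one-step minorization}

Let $\tau=6t$. Cut the positive integers into consecutive intervals of length $\tau$, and color the intervals cyclically with $m+1$ colors. Split $U$ into $(m+1)^m$ sums according to the colors $c_1,\dots,c_m$ of $i_1,\dots,i_m$. It suffices to treat one of these sums.

Some color is not among $c_1,\dots,c_m$. Deleting its intervals leaves blocks of length $m\tau$, separated by gaps of length $\tau$. Let $W_k\in E^{m\tau}$ be the trajectory on the $k$-th block. If the first block is shorter, pad it on the left with a fixed point of $E$. Then $(W_k)$ is a Markov chain whose invariant law is that of $m\tau$ consecutive stationary states. Lemma~\ref{lem:minor}, applied across each gap, shows that its kernel has the form~\eqref{eq:split}. Take $N=\lceil n/\tau\rceil$.

For a function $f$ on $[n]\times E$, let $(\Lambda_rf)(k,w)=\sum_if(i,w_i)$. The sum runs over the at most $\tau$ times $i\le n$ of color $c_r$ in block $k$, and $w_i$ is the coordinate of $w$ at time $i$. The sum under study equals $U(H)$ for the chain $W$, where $H=(\Lambda_1\otimes\dots\otimes\Lambda_m)h$. This $H$ is a kernel of order $m$ in the above sense.

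By Cauchy--Schwarz, $\Lambda_r$ has norm at most $\sqrt\tau$ between the two $L^2$ spaces. Fixing a variable of $H$ produces a sum of at most $\tau$ sections of $h$. Moving the adjoints $\Lambda_r^*$, $r\in I$, onto the test functions $f_J$, we get
\[
\|H\|_\cJ\le\tau^{m-|I|}\,\tau^{|I|/2}\,\|h\|_\cJ\qquad\text{for every partition $\cJ$ of $I$.}
\]
Since $\tau^r\omega_r\le K_m\Omega_r$, Theorem~\ref{thm:all} follows.

For $m=2$, the norms $A,B,C,D$ are multiplied by at most $\tau^2,\tau^{3/2},\tau,\tau$ respectively. It remains to bound $\Delta_0$. We have $H_{kl}(w,w')^2\le\tau^2\sum_{i,j}h_{ij}(w_i,w'_j)^2$. After one step of the chain $W$, each coordinate has a law of the form $\nu P$. So for $k<l$ the function $v_{kl}(w)$ of $H$ is at most $\tau^2\sum_{i,j}v_{ij}(w_i)$. For $k=l$, use that $\E h_{ij}(X_i,X_j)^2\le\pi(v_{ij})$ under stationarity. In both cases $j-i\le18t(l-k+1)$. Hence $\Delta_0^2\le2\tau^2\Delta^2$, and Theorem~\ref{thm:two} follows.\qed

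\subsection{A Rosenthal inequality for functions of the past}

Until the end of Section~\ref{sec:propall} we work in the reduced setting. Let $\mathcal F_i=\sigma(X_k:k\le i)$ and $\E_i=\E[\,\cdot\,|\mathcal F_i]$.

Put $\mu_a=\frac34\mu Q^a$. From $PQ^a=\mu_a+Q^{a+1}$ and $\pi P=\pi$ we get
\begin{equation}\label{eq:Q}
\pi Q^k=\sum_{a\ge k}\mu_a,\qquad P^k-\pi=Q^k-\pi Q^k\qquad(k\ge0).
\end{equation}
Thus $|P^k(x,\cdot)-\pi|\le\kappa_k(x,\cdot):=Q^k(x,\cdot)+\pi Q^k$, a measure of mass $2\cdot4^{-k}$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
|Q^af|^r\le4^{-a(r-1)}Q^a|f|^r\qquad(r\ge1).
\end{equation}
We use the martingale Rosenthal inequality with optimal growth of the constants~\cite[Theorem 4.1]{Pin}. It implies that for a finite, bounded, adapted sequence $(Y_l)$ and $q\ge2$,
\begin{equation}\label{eq:pin}
\Big\|\sum_l(Y_l-\E_{l-1}Y_l)\Big\|_q\le K\sqrt q\,\Big\|\Big(\sum_l\E_{l-1}Y_l^2\Big)^{1/2}\Big\|_q+Kq\Big(\sum_l\E|Y_l|^q\Big)^{1/q}.
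\end{equation}

\begin{proposition}\label{prop:key}
For integers $i<l$, let $\phi_{il}(y)$ be a bounded random function, jointly measurable with respect to $\mathcal F_i$ and $y\in E$. Suppose that only finitely many are nonzero. Put $\Phi_l=\sum_{i<l}\phi_{il}$ and, for $r\in\{2,p\}$,
\begin{gather*}
\Pi(r)=\sum_l\pi(|\Phi_l|^r),\qquad R_k(r)=\sum_i\int|\phi_{i,i+k}(y)|^r\kappa_k(X_i,dy),\\
\Gamma(r)=\|\Pi(r)^{1/r}\|_p+\sum_{k\ge1}\|R_k(r)^{1/r}\|_p .
\end{gather*}
Then
\begin{itemize}
\item[a)] $\big(\sum_l\E|\Phi_l(X_l)|^p\big)^{1/p}\le2\Gamma(p)$;
\item[b)] $\big\|\sum_{i<l}\big(\phi_{il}(X_l)-\E_i[\phi_{il}(X_l)]\big)\big\|_p\le K\big(\sqrt p\,\Gamma(2)+p\,\Gamma(p)\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{A recursion on the lag.} For $a\ge0$ let $\Phi_l^a=\sum_{i<l-a}\phi_{il}$, which is $\mathcal F_{l-a-1}$-measurable. Define
\[
S_a(r)=\sum_l\big(Q^a|\Phi^a_l|^r\big)(X_{l-a}),\quad
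\bar S_a(r)=\sum_l\big(PQ^a|\Phi^a_l|^r\big)(X_{l-a-1}),\quad
Z_a(r)=\sum_l\mu_a(|\Phi_l^a|^r).
\]
These vanish for large $a$. Each term of $\bar S_a$ is the conditional expectation, given $\mathcal F_{l-a-1}$, of the corresponding term of $S_a$. Since $PQ^a=\mu_a+Q^{a+1}$ and $\Phi_l^a=\Phi_l^{a+1}+\phi_{l-a-1,l}$, Minkowski's inequality gives
\begin{equation}\label{eq:rec}
\bar S_a(r)\le Z_a(r)+\big(S_{a+1}(r)^{1/r}+R_{a+1}(r)^{1/r}\big)^r .
\end{equation}
Next, write $\Phi_l^a=\Phi_l-\sum_{k\ge1}\one_{k\le a}\phi_{l-k,l}$. Apply Minkowski's inequality in the variables $(l,a,y)$, and use the first identity in~\eqref{eq:Q}. This gives
\begin{equation}\label{eq:Z}
\Big(\sum_aZ_a(r)\Big)^{1/r}\le\Pi(r)^{1/r}+\sum_{k\ge1}R_k(r)^{1/r}.
\end{equation}
We also need an elementary fact. If nonnegative numbers satisfy $x_a^r\le z_a+(x_{a+1}+e_{a+1})^r$, and $x_a=0$ for large $a$, then
\begin{equation}\label{eq:iter}
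\sup_ax_a\le\Big(\sum_{a\ge0}z_a\Big)^{1/r}+\sum_{a\ge1}e_a .
\end{equation}
Indeed, Minkowski's inequality and descending induction give $x_a\le(\sum_{b\ge a}z_b)^{1/r}+\sum_{b>a}e_b$.

\smallskip\noindent
\textbf{The $p$-th moments.} Let $J_a^p=\E S_a(p)=\E\bar S_a(p)$ and $J=\sup_aJ_a$. Taking expectations in~\eqref{eq:rec} yields
\[
J_a^p\le\E Z_a(p)+\big(J_{a+1}+\|R_{a+1}(p)^{1/p}\|_p\big)^p .
\]
By~\eqref{eq:iter} and~\eqref{eq:Z}, $J\le2\Gamma(p)$. The bound on $J_0$ is assertion a).

\smallskip\noindent
\textbf{The conditional variances.} In this step $S_a,\bar S_a,Z_a,R_a$ are taken at $r=2$. Let $q=p/2\ge2$ and $\Theta=\sup_a\|\bar S_a^{1/2}\|_p<\infty$. Fix $a$, let $Y_l\ge0$ be the $l$-th term of $S_a$, and write $\E'Y_l=\E_{l-a-1}Y_l$. By~\eqref{eq:jensen},
\[
y:=\Big(\sum_l\E Y_l^q\Big)^{1/q}\le4^{-a(1-1/q)}J_a^2\le2^{-a}J^2 .
\]
H\"older's inequality gives $\sum_l\E'Y_l^2\le\bar S_a^{(q-2)/(q-1)}\big(\sum_l\E'Y_l^q\big)^{1/(q-1)}$. Put $\alpha=q/(2q-2)\in(1/2,1]$. A second application of H\"older's inequality, followed by Young's inequality, shows that for any $\eps\in(0,1]$,
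\[
\sqrt q\,\Big\|\Big(\sum_l\E'Y_l^2\Big)^{1/2}\Big\|_q\le\|\bar S_a\|_q^{1-\alpha}(qy)^\alpha\le\eps\Theta^2+qy/\eps .
\]
Thus~\eqref{eq:pin} gives $\|S_a-\bar S_a\|_q\le K(\eps\Theta^2+qy/\eps)$. Choosing $\eps=\eps_02^{-a/2}$ with $\eps_0\in(0,1]$, we obtain
\[
\big\||S_a-\bar S_a|^{1/2}\big\|_p\le K2^{-a/4}\big(\sqrt{\eps_0}\,\Theta+\sqrt{p/\eps_0}\,J\big).
\]
By~\eqref{eq:rec}, we may apply~\eqref{eq:iter} pathwise with $x_a=\bar S_a^{1/2}$, $z_a=Z_a$ and $e_a=|S_a-\bar S_a|^{1/2}+R_a^{1/2}$. Using~\eqref{eq:Z} and taking $L^p$ norms,
\[
\Theta\le2\Gamma(2)+K\sqrt{\eps_0}\,\Theta+K\sqrt{p/\eps_0}\,J .
\]
With $\eps_0$ a small absolute constant, this gives $\Theta\le K(\Gamma(2)+\sqrt p\,\Gamma(p))$.

\smallskip\noindent
\textbf{The martingales.} We have
\[
\phi_{il}(X_l)-\E_i[\phi_{il}(X_l)]=\sum_{0\le a<l-i}\Big(P^a\phi_{il}(X_{l-a})-\E_{l-a-1}\big[P^a\phi_{il}(X_{l-a})\big]\Big).
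\]
By~\eqref{eq:Q}, the function $P^a\phi_{il}-Q^a\phi_{il}$ is an $\mathcal F_i$-measurable constant. So $P^a$ may be replaced by $Q^a$ in the last display. The sum in b) is therefore $\sum_{a\ge0}M_a$, where
\[
M_a=\sum_l\big(Y_{la}-\E_{l-a-1}Y_{la}\big),\qquad Y_{la}=(Q^a\Phi_l^a)(X_{l-a}).
\]
By~\eqref{eq:jensen}, $\sum_l\E_{l-a-1}Y_{la}^2\le4^{-a}\bar S_a(2)$ and $(\sum_l\E|Y_{la}|^p)^{1/p}\le2^{-a}J$. Hence~\eqref{eq:pin} gives $\|M_a\|_p\le K2^{-a}(\sqrt p\,\Theta+pJ)$. Summing over $a$ proves b).
\end{proof}

We record three tools for the next two subsections.

\paragraph{Interpolation.} Since $p^{2/p}\le e$, for all $x,y,\alpha\ge0$ and every function $f$,
\begin{equation}\label{eq:interp}
x^{1-2/p}y^{2/p}\le e^\alpha(x+p^{-\alpha}y),\qquad\text{hence}\qquad\|f\|_p\le e^\alpha\big(\|f\|_\infty+p^{-\alpha}\|f\|_2\big).
\end{equation}

\paragraph{Linear statistics.} For a bounded $f$ on $[N]\times E$, with norms taken under $\lambda$,
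\begin{equation}\label{eq:lin}
\Big\|\sum_k\big(f(\xi_k)-\E f(\xi_k)\big)\Big\|_p\le K\big(\sqrt p\|f\|_2+p\|f\|_p\big)\le K\big(\sqrt p\|f\|_2+p\|f\|_\infty\big).
\end{equation}
To see this, apply Proposition~\ref{prop:key} with $\phi_{-j,l}=f(l,\cdot)$ for $l\in[N]$, all other functions being zero, and let $j\to\infty$. The terms $R_k$ disappear in the limit, and $\E_{-j}f(\xi_l)\to\E f(\xi_l)$ uniformly. The second inequality is~\eqref{eq:interp}.

\paragraph{Gaussian test functions.} By this we mean a sum $G=\sum_ag_ae_a$, where $(e_a)$ is a finite orthonormal family in $L^2(\lambda)$ and the $g_a$ are standard normal variables, independent of each other and of everything else. We write $f(G)=\int fG\,d\lambda$, and use the same notation in any one variable of a kernel. The $L^p$ norm of a standard normal variable is of order $\sqrt p$. So, by monotone convergence along an orthonormal basis, every random $f\in L^2(\lambda)$ satisfies
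\begin{equation}\label{eq:gauss}
c\sqrt p\,\big\|\|f\|_{L^2(\lambda)}\big\|_p\le\sup_G\|f(G)\|_p\le K\sqrt p\,\big\|\|f\|_{L^2(\lambda)}\big\|_p .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:two}}

Since $H$ is canonical, $|\E H(\xi_k,\xi_l)|\le2\cdot4^{k-l}A$ for $l>k$. This gives the last assertion.

Let $\phi_{il}=H_{il}(X_i,\cdot)$ for $i<l$. Then
\begin{equation}\label{eq:dec}
U(H)-\E U(H)=\sum_{i<l}\big(\phi_{il}(X_l)-\E_i[\phi_{il}(X_l)]\big)+\sum_i\big(f(\xi_i)-\E f(\xi_i)\big),
\end{equation}
where
\[
f(i,x)=H_{ii}(x,x)+\sum_{k\ge1}\int H_{i,i+k}(x,y)\,(P^k(x,\cdot)-\pi)(dy).
\]
We apply Proposition~\ref{prop:key} to the first sum and~\eqref{eq:lin} to the second.

\paragraph{Terms near the diagonal.} Put $\eta_k(i,x)=\int H_{i,i+k}(x,y)^2\kappa_k(x,dy)$. Since $\kappa_k\le\kappa_{k-1}P$, we have $\eta_k(i,x)\le8\cdot4^{-k}v_{i,i+k}(x)$. Therefore
\[
\|\eta_k\|_{L^1(\lambda)}\le8\cdot2^{-k}\Delta_0^2,\qquad\|\eta_k\|_\infty\le2\cdot4^{-k}A^2 .
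\]
By Cauchy--Schwarz, $|f(i,x)|\le|H_{ii}(x,x)|+\sum_k(2\cdot4^{-k}\eta_k(i,x))^{1/2}$. Hence $\|f\|_2\le K\Delta_0$ and $\|f\|_\infty\le KA$. The second sum in~\eqref{eq:dec} thus has $L^p$ norm at most $K(\Delta_0\sqrt p+Ap)$.

Next, $R_k(2)=\sum_i\eta_k(\xi_i)$. By~\eqref{eq:lin} and $\|\eta_k\|_2^2\le\|\eta_k\|_1\|\eta_k\|_\infty$, we get $\|R_k(2)\|_{p}\le K(\|\eta_k\|_1+p\|\eta_k\|_\infty)$. Consequently
\[
\sqrt p\sum_k\|R_k(2)^{1/2}\|_p\le K(\Delta_0\sqrt p+Ap).
\]
Also, $\E R_k(p)\le A^{p-2}\|\eta_k\|_1$ and $\sum_k2^{-k/p}\le Kp$. By~\eqref{eq:interp},
\[
p\sum_k\|R_k(p)^{1/p}\|_p\le Kp^2A^{1-2/p}\Delta_0^{2/p}\le K(Ap^2+\Delta_0).
\]

\paragraph{Main terms.} Let $H^\circ$ be $H$ with the kernels $H_{kk}$ removed. Its operator norm is at most $2D$, because the block-diagonal part of an operator of norm $D$ has norm at most $D$. We have $\Phi_l(y)=\sum_iH^\circ(\xi_i,(l,y))$. Put $\beta_1(z)=\|H^\circ(z,\cdot)\|_2$ and $\beta_2(z)=\|H^\circ(\cdot,z)\|_2$. By~\eqref{eq:interp},
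\[
p^{3/2}\|\beta_1\|_p+p^{3/2}\|\beta_2\|_p\le K(Bp^{3/2}+C),\qquad p^2\|H^\circ\|_p\le K(Ap^2+C).
\]
Apply~\eqref{eq:lin} to $H^\circ(\cdot,z)$ for each $z$, and integrate in $z$:
\[
p\,\|\Pi(p)^{1/p}\|_p\le K\big(p^{3/2}\|\beta_2\|_p+p^2\|H^\circ\|_p\big)\le K\big(Bp^{3/2}+Ap^2+C\big).
\]
For $\Pi(2)$, use~\eqref{eq:gauss}, then~\eqref{eq:lin} conditionally on $G$, then~\eqref{eq:gauss} again:
\[
\sqrt p\,\|\Pi(2)^{1/2}\|_p\le K\sup_G\Big\|\sum_iH^\circ(\xi_i,G)\Big\|_p
\le K\sqrt p\,\sup_G\big\|\|H^\circ(\cdot,G)\|_{L^2(\lambda)}\big\|_p+Kp^{3/2}\|\beta_1\|_p .
\]
The variable $\|H^\circ(\cdot,G)\|_{L^2(\lambda)}$ has mean at most $C$ and is a $2D$-Lipschitz function of $(g_a)$. By Gaussian concentration, its $L^p$ norm is at most $C+KD\sqrt p$. Adding up all these bounds proves the proposition.\qed

\subsection{Proof of Proposition~\ref{prop:all}}\label{sec:propall}

\subsubsection{The statements proved by induction}

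We let kernels depend measurably on a parameter, which ranges over a finite measure space and is independent of the chain. Boundedness is required only for each value of the parameter. All norms $\|\cdot\|_p$ now include integration in the parameter. Proposition~\ref{prop:key} and~\eqref{eq:lin} remain valid: apply them for each value and use Minkowski's inequality.

Define
\[
\cR(H)=\max_{I\sqcup I'\sqcup I''=[m]}\ p^{|I'|}\,\omega_{|I''|}\ \sup_{G_I}\ \sup_{z_{I''}}\ \big\|H(G_I,z_{I'},z_{I''})\big\|_p .
\]
Here the variables in $I$ are tested against independent Gaussian test functions. The norm is taken over these, over the parameter, and over $z_{I'}$ under $\lambda^{I'}$. For order zero, $\cR(H)=\|H\|_p$. Three properties follow directly from the definition.
\begin{itemize}
\item[(R1)] $\cR(H(\cdot,G))\le\cR(H)$, when $G$ is added to the parameter.
\item[(R2)] $p\,\cR(H(\cdot,z))\le\cR(H)$, when $z$, with measure $\lambda$, is added to the parameter.
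\item[(R3)] $\omega_r\,\cR(H(\cdot,z))\le\cR(H)$ for every fixed $z\in([N]\times E)^r$.
\end{itemize}

Let $U_i(H)$ be the part of $U(H)$ whose last index equals $i$. It is $\mathcal F_i$-measurable. We say that $Y$ is \emph{drawn from $X_i$} if, given the chain and the parameter, its law is $\kappa(X_i,\cdot)$ for some Markov kernel $\kappa$ on $E$. We prove the following two statements by induction on $m$.
\begin{itemize}
\item[$(\mathrm i)_m$] Every kernel of order $m$ satisfies $\|U(H)\|_p\le K_m\cR(H)$.
\item[$(\mathrm{ii})_m$] Let $(H^y)_{y\in E}$ be a measurable family of kernels of order $m$, bounded uniformly in $y$, and let $Y$ be drawn from $X_i$. Then
\[
\|U_i(H^Y)\|_p\le K_m\sup_{y\in E}\ \sup_{z\in[N]\times E}\cR(H^y(\cdot,z)).
\]
\end{itemize}
Statement $(\mathrm i)_1$ follows from~\eqref{eq:lin} and~\eqref{eq:gauss}, and $(\mathrm{ii})_1$ from Fubini's theorem. Now let $m\ge2$, and assume both statements for $m-1$.

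\subsubsection{Proof of $(\mathrm{ii})_m$}

Call $M$ the double supremum. Since $E$ is Polish, we can write $Y=\psi(X_i,\vartheta)$, with $\psi$ measurable and $\vartheta$ an independent uniform variable. Add $\vartheta$ to the parameter, and set $\tilde H^x=H^{\psi(x,\vartheta)}(\cdot,(i,x))$. This kernel has order $m-1$ and satisfies $\cR(\tilde H^x)\le M$. Moreover,
\[
U_i(H^Y)=U(\tilde H^{X_i})=\sum_{j\le i}U_j(\tilde H^{X_i}).
\]
By $(\mathrm{ii})_{m-1}$ and (R3),
\begin{equation}\label{eq:slice}
\|U_j(\tilde H^{Y'})\|_p\le K_mM/p\qquad\text{whenever $Y'$ is drawn from $X_j$.}
\end{equation}
This bounds the term $j=i$.

For the other terms, apply Proposition~\ref{prop:key}\,a) with $\phi_{ji}(x)=U_j(\tilde H^x)$ for $j<i$, all other functions being zero. By~\eqref{eq:slice},
\[
\sum_k\|R_k(p)^{1/p}\|_p\le\sum_k(2\cdot4^{-k})^{1/p}K_mM/p\le K_mM .
\]
Since $\Phi_i(x)=U(\tilde H^x)-U_i(\tilde H^x)$, statement $(\mathrm i)_{m-1}$ and~\eqref{eq:slice} give $\|\Pi(p)^{1/p}\|_p\le K_mM$. This proves $(\mathrm{ii})_m$.

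\subsubsection{Proof of $(\mathrm i)_m$}

For $i\le l$ let $\phi_{il}(y)=U_i(H(\cdot,(l,y)))$. Then $U(H)=\sum_{i\le l}\phi_{il}(X_l)$ and $\pi(\phi_{il})=0$. By $(\mathrm{ii})_{m-1}$ and (R3),
\[
\|\phi_{il}(Y)\|_p\le b:=K_m\cR(H)/(N+p^2)\qquad\text{whenever $Y$ is drawn from $X_i$.}
\]
Together with Jensen's inequality, this gives, for $r\in\{2,p\}$,
\[
\sum_i\|\phi_{ii}(X_i)\|_p+\sum_{i<l}\big\|\E_i[\phi_{il}(X_l)]\big\|_p\le2Nb,\qquad\|R_k(r)^{1/r}\|_p\le(2N4^{-k})^{1/r}b .
\]
Since $\Phi_l(y)=U(H(\cdot,(l,y)))-\phi_{ll}(y)$, we also have
\[
\|\Pi(r)^{1/r}\|_p\le\big\|\,\|U(H(\cdot,z))\|_{L^r(\lambda(dz))}\big\|_p+N^{1/r}b .
\]
Proposition~\ref{prop:key}\,b) and~\eqref{eq:gauss} now yield
\[
\|U(H)\|_p\le K\sup_G\|U(H(\cdot,G))\|_p+Kp\,\|U(H(\cdot,z))\|_p+K\big(N+\sqrt{Np}+p^2N^{1/p}\big)b ,
\]
where $z$ is added to the parameter in the second term. The first two terms are at most $K_m\cR(H)$, by $(\mathrm i)_{m-1}$, (R1) and (R2). So is the third, because $p^2N^{1/p}\le K(p^2+\sqrt N)$ by~\eqref{eq:interp}. This completes the induction.

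\subsubsection{Conclusion}

It remains to show that $\cR(H)\le K_m\cM(H)$ for a kernel without parameter. We use Lata{\l}a's theorem~\cite[Theorem 1]{Lat}. It states that for a finite array $(\alpha_{a_1\dots a_d})$, independent standard normal variables $g^{(r)}_a$ and $p\ge2$,
\[
\Big\|\sum\alpha_{a_1\dots a_d}\,g^{(1)}_{a_1}\cdots g^{(d)}_{a_d}\Big\|_p\le K_d\sum_{\cJ\text{ partition of }[d]}p^{|\cJ|/2}\|\alpha\|_\cJ ,
\]
where $\|\alpha\|_\cJ$ is defined with counting measures.

Fix $I,I',I''$, the test functions $G_I$ and the point $z_{I''}$. Let $F(z_{I'})$ be the $L^p$ norm of $H(G_I,z_{I'},z_{I''})$ with respect to the Gaussian variables. Lata{\l}a's theorem gives
\[
\|F\|_\infty\le K_m\sum_{\cJ\text{ partition of }I}p^{|\cJ|/2}\|H\|_\cJ .
\]
This suffices if $I'=\emptyset$. Otherwise, each partition norm of a section of $H$ is at most its $L^2$ norm, so the theorem also gives $\|F\|_{L^2(\lambda^{I'})}\le K_mp^{m/2}\|H\|_{\{I\cup I'\}}$. By~\eqref{eq:interp} with $\alpha=2m$,
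\[
p^{|I'|}\omega_{|I''|}\|F\|_p\le K_m\big(\omega_{m-|I|}\|F\|_\infty+\omega_{m-|I\cup I'|}\|H\|_{\{I\cup I'\}}\big)\le K_m\cM(H).
\]
The proposition is proved.\qed

\subsection{Proof of Theorem~\ref{thm:geo}}

Let $p$ be an even integer and $q=mp$. We prove that
\begin{equation}\label{eq:geomom}
\E U^p\le\chi(V)\,A^p\big(8e^2\pi(V)\,t_V\,n\,q\big)^{q/2}.
\end{equation}
The theorem then follows from Markov's inequality, with $p\in[u,3u]$, since $24e^2<180$.

If $qt_V>n$, then~\eqref{eq:geomom} follows from $|U|\le An^m$. So assume $qt_V\le n$.

Expand $U^p$ and sort the $q$ time indices of each term as $s_1\le\dots\le s_q$. Each sorted sequence arises from at most $q!$ terms. Put $d_1=s_1-1$ and $d_r=s_r-s_{r-1}$ for $r\ge2$. The expectation of a term is
\[
\int F(x_1,\dots,x_q)\,\chi(dx_0)\prod_{r=1}^qP^{d_r}(x_{r-1},dx_r).
\]
Here $F$ is a product of $p$ kernels in disjoint sets of variables. Thus $|F|\le A^p$, and $F$ has $\pi$-mean zero in each variable.

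Write each $P^{d_r}$ as $\pi+(P^{d_r}-\pi)$ and expand. Let $S\subset[q]$ be the set of positions at which $\pi$ is chosen. Suppose that $r\in S$ and that either $r=q$ or $r+1\in S$. Then $x_r$ is integrated against $\pi$ and occurs in no other transition factor, so the integral vanishes. Hence only sets with $k=|S|\le q/2$ contribute. Integrating from right to left and using Assumption~\ref{a:geo}, we bound the contribution of $S$ by
\[
A^p\,\chi(V)\,\pi(V)^k\prod_{r\notin S}L\rho^{d_r}.
\]
Summing over the $d_r$ with $r\notin S$ gives at most $t_V^{q-k}$. The $d_r$ with $r\in S$ add up to less than $n$, so the number of choices for them is at most
\[
\frac{(n+k)^k}{k!}\le e^q\Big(\frac{2n}{q}\Big)^k .
\]
There are at most $2^q$ sets $S$, and $q!\le q^q$. Therefore
\[
\E U^p\le\chi(V)A^p(2eqt_V)^q\max_{k\le q/2}\Big(\frac{2\pi(V)n}{qt_V}\Big)^k .
\]
The ratio is at least $1$, so the maximum is at most its value for $k=q/2$. This is~\eqref{eq:geomom}.\qed

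\begin{thebibliography}{99}\small
\bibitem{Ad} R. Adamczak. Moment inequalities for U-statistics. \emph{Ann. Probab.} 34 (2006).
\bibitem{AW} R. Adamczak and P. Wolff. Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{AD} D. Aldous and P. Diaconis. Strong uniform times and finite random walks. \emph{Adv. Appl. Math.} 8 (1987).
\bibitem{AG} M. Arcones and E. Gin\'e. Limit theorems for U-processes. \emph{Ann. Probab.} 21 (1993).
\bibitem{AC} Y. Atchad\'e and M. Cattaneo. Limit theorems for quadratic forms of Markov chains. arXiv:1108.2743.
\bibitem{BV} I. Borisov and N. Volodko. A note on exponential inequalities for the distribution tails of canonical von Mises' statistics of dependent observations. arXiv:0907.0058.
\bibitem{DDL} Q. Duchemin, Y. De Castro and C. Lacour. Concentration inequality for U-statistics of order two for uniformly ergodic Markov chains. arXiv:2011.11435.
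\bibitem{DMNS} A. Durmus, E. Moulines, A. Naumov and S. Samsonov. Probability and moment inequalities for additive functionals of geometrically ergodic Markov chains. arXiv:2109.00331.
\bibitem{DMNSS} A. Durmus, E. Moulines, A. Naumov, S. Samsonov and M. Sheshukova. Rosenthal-type inequalities for linear statistics of Markov chains. arXiv:2303.05838.
\bibitem{FMPV} G. Fort, E. Moulines, P. Priouret and P. Vandekerkhove. A simple variance inequality for U-statistics of a Markov chain with applications. arXiv:1107.2576.
\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a and J. Zinn. Exponential and moment inequalities for U-statistics. In \emph{High Dimensional Probability II}, Birkh\"auser, 2000.
\bibitem{Gir} D. Giraudo. Functional central limit theorems for U-statistics of beta-mixing data. arXiv:2605.30999.
\bibitem{HRB} C. Houdr\'e and P. Reynaud-Bouret. Exponential inequalities, with constants, for U-statistics of order two. In \emph{Stochastic Inequalities and Applications}, Birkh\"auser, 2003.
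\bibitem{Lat} R. Lata{\l}a. Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.} 34 (2006).
\bibitem{MT} S. Meyn and R. Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, 1993.
\bibitem{Pin} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994).
\bibitem{SS} L. Saulis and V. Statulevi\v{c}ius. \emph{Limit Theorems for Large Deviations}. Kluwer, 1991.
\bibitem{SHW} Y. Shen, F. Han and D. Witten. Exponential inequalities for dependent V-statistics via random Fourier features. \emph{Electron. J. Probab.} 25 (2020).
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:minor}}\label{app:minor}

This is a variant of the classical time-doubling argument for the separation distance~\cite{AD}. Take a jointly measurable density of the part of $P^{3t}(x,\cdot)$ that is absolutely continuous with respect to $\pi$. Let $a(x,y)$ be the minimum of this density and $1$. Then, for every $x$,
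\[
\int(1-a(x,y))\,\pi(dy)\le d(3t)\le1/8 .
\]
So the function $b(y)=\int(1-a(z,y))\pi(dz)$ satisfies $\pi(b)\le1/8$. Since $\alpha\beta\ge\alpha+\beta-1$ on $[0,1]^2$,
\[
P^{6t}(x,dy)\ge\Big(\int a(x,z)a(z,y)\,\pi(dz)\Big)\pi(dy)\ge\big(\tfrac78-b(y)\big)_+\,\pi(dy).
\]
The last measure does not depend on $x$ and has mass at least $3/4$.\qed

\section{Proof of Proposition~\ref{prop:opt}}\label{app:opt}

\paragraph{Part a).} Here $d(k)=(1-1/s)^k$, which gives $s\le t\le2s$. Let $f_1,f_2,\dots$ be the Rademacher functions on $[0,1]$. By the central limit theorem, the sums $\ell^{-1/2}\sum_{i\le\ell}f_r(X_i)$ converge jointly to independent normal variables of variance $2s-1$. By Fatou's lemma, the $L^p$ norm of a limit in law is a lower bound for the lower limit of the $L^p$ norms.

\smallskip\noindent
\underline{The term with $\Delta$.} Let $h_{ij}(x,y)=f_1(x)\one_{x=y}$. Then $A=1$, $B=C=D=0$ and $\Delta^2\asymp nt$ for large $n$. The chain is constant on successive stretches, whose lengths $\ell_k$ are independent and geometric with mean $s$. Almost surely, $U$ is the sum of the numbers $\binom{\ell_k}2$ with independent symmetric signs, the last stretch being cut at time $n$. Since $\E\binom{\ell_k}2=s(s-1)$, the variable $U/\sqrt n$ converges to a centered normal law with variance at least $s^3/4$. Hence $\|U-\E U\|_p\ge c\,t\Delta\sqrt p$ for large $n$, while $t^2Ap^2$ stays bounded.

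For the kernel $\one_{x=y}$, the norms are the same and $\E U\sim n(s-1)$. This is the example announced after Theorem~\ref{thm:geo}.

\smallskip
For the other terms, let $h_{ij}=g$ if $i\le\ell$ and $j>n-\ell'$, and $h_{ij}=0$ otherwise. We first let $n\to\infty$. Then $\Delta\to0$ and $\E U\to0$, the two time windows become independent in total variation, and $A,B,C,D$ do not change. So we may compute with independent windows.

\smallskip\noindent
\underline{The terms with $C$ and $D$.} Let $g=\sum_{r\le R}f_r\otimes f_r$ and $\ell=\ell'\to\infty$. Then
\[
A=R,\qquad B=\sqrt{\ell R},\qquad C=\ell\sqrt R,\qquad D=\ell .
\]
The variable $U/\ell$ converges to $(2s-1)\sum_{r\le R}g_rg_r'$, with independent standard normal factors. The $L^p$ norm of this limit is at least $cs(\sqrt{pR}+p)$. The choice $R=1$ settles the term with $D$, and $R=\lceil p^2\rceil$ settles the term with $C$.

\smallskip\noindent
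\underline{The terms with $A$ and $B$.} Let $f_0$ equal $1$ and $-1$ on two sets of measure $e^{-p}/2$ each, and $0$ elsewhere. Take $\ell=\lceil sp\rceil$. With probability at least $e^{-p}4^{-p}$, the chain starts where $f_0\ne0$ and does not move up to time $\ell$. Thus $\|\sum_{i\le\ell}f_0(X_i)\|_p\ge sp/(4e)$.

For $g=f_0\otimes f_0$ and $\ell'=\ell$, we get $\|U\|_p\ge cs^2p^2$, with
\[
A=1,\qquad B=(\ell e^{-p})^{1/2},\qquad C=D=\ell e^{-p}.
\]
For $g=f_0\otimes f_1$ and $\ell'\to\infty$, we get $\|U\|_p\ge c(sp)^{3/2}\sqrt{\ell'}$, with
\[
A=1,\qquad B=\sqrt{\ell'},\qquad C=D=(\ell\ell'e^{-p})^{1/2}.
\]
The first choice settles the term with $A$ and the second the term with $B$. In each case the other terms add up to at most $Ke^{-p/2}\mathsf T$.

\paragraph{Part b).} Let $E=\{(k,a,\eps):1\le a\le k,\ \eps=\pm1\}$. If $a>1$, the chain moves to $(k,a-1,\eps)$. If $a=1$, it moves to $(k',k',\eps')$ with probability $2^{-k'-1}$. This chain is irreducible and aperiodic, and $\{a=1\}$ is an atom. The function $V=(3/2)^a$ satisfies $PV\le\frac23V+3\cdot\one_{a=1}$, so Assumption~\ref{a:geo} holds. The invariant law is $\pi(k,a,\eps)=2^{-k-2}$.

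Fix $k_0$, and let $f=\eps\one_{k=k_0}$ and $h_{ij}=f\otimes f$. Then $\pi(f^2)=k_02^{-k_0-1}$. The excursions from the atom are independent with mean length $2$. Hence the asymptotic variance of $f$ is $k_0^22^{-k_0-1}=k_0\pi(f^2)$.

Since $2U=(\sum_if(X_i))^2-\sum_if(X_i)^2$, the variable $2U/n$ converges in law to $\pi(f^2)(k_0g^2-1)$, with $g$ standard normal. Therefore
\[
\liminf_{n\to\infty}\ n^{-1}\|U-\E U\|_2\ge k_0\,\pi(f^2)/\sqrt2 .
\]
On the other hand, $D\le C\le n\pi(f^2)$, while $A$, $B$ and $\Delta$ are $O(\sqrt n)$ for any fixed value of $t$. So~\eqref{eq:two} with $p=2$ would force $k_0\le Kt$. This is impossible, since $k_0$ is arbitrary.\qed

\end{document}
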